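\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title[GCD sums beyond the critical line]{A short proof of the sharp bound for GCD sums beyond the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof that, for $0<\alpha<1/2$,
\[
\sup_{1\le n_1<\cdots<n_N}\ \sum_{k,\ell=1}^N\frac{(n_k,n_\ell)^{2\alpha}}{(n_kn_\ell)^{\alpha}}
\asymp N^{2-2\alpha}(\log N)^{2\alpha}.
\]
This contains a theorem of Bondarenko, Hilberdink, and Seip and determines the power of the logarithm, which their theorem left open. The same argument shows that the logarithm disappears when the integers are square-free.
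\end{abstract}

\maketitle

\section{Introduction}

The extremal problem for greatest common divisor (GCD) sums asks for the size of
\[
\Gamma_\alpha(N):=\sup_{|\cM|=N}\frac1N\sum_{m,n\in\cM}\frac{(m,n)^{2\alpha}}{(mn)^{\alpha}},
\]
where $\cM$ runs through the sets of $N$ positive integers. G\'al \cite{G} found that $\Gamma_1(N)$ has order $(\log\log N)^2$. Aistleitner, Berkes, and Seip \cite{ABS} treated the range $1/2<\alpha<1$, and Lewko and Radziwi{\l\l} \cite{LR} later gave simpler proofs of both results. The case $\alpha=1/2$, which is tied to large values of the Riemann zeta function on the critical line, was dealt with by Bondarenko and Seip \cite{BS1,BS2} and by de la Bret\`eche and Tenenbaum \cite{BT}.

For $0<\alpha<1/2$, Bondarenko, Hilberdink, and Seip \cite[Theorem~1]{BHS} proved that
\begin{equation}\label{bhs}
N^{1-2\alpha}(\log N)^{a(\alpha)}\le\Gamma_\alpha(N)\le N^{1-2\alpha}(\log N)^{b(\alpha)}
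\end{equation}
for some positive exponents $a(\alpha)$, $b(\alpha)$ and all large $N$. Their upper bound combines a reduction to divisor closed sets taken from \cite{ABS}, a further reduction to square-free numbers, a weighted Cauchy--Schwarz inequality, and asymptotics for moments of the divisor function. Their lower bound comes from a construction that is analyzed by means of totient identities, Mertens's theorems, and Rankin's trick.

We will prove the following more precise statement without any of these tools. The only fact about primes that we need is unique factorization.

\begin{theorem}\label{main}
For every $\alpha$, $0<\alpha<1/2$, there are positive constants $c_\alpha$ and $C_\alpha$ such that
\[
c_\alpha N^{1-2\alpha}(\log N)^{2\alpha}\le\Gamma_\alpha(N)\le C_\alpha N^{1-2\alpha}(\log N)^{2\alpha},\qquad N\ge2.
\]
In particular, \eqref{bhs} holds for all large $N$ whenever $0<a(\alpha)<2\alpha<b(\alpha)$.
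\end{theorem}

The lower bound with exponent $2\alpha$ is \cite[Theorem~3]{BHS}; we have not seen the matching upper bound in the literature. A few more lines settle the square-free problem raised in \cite{BHS}. Let $\Gamma^*_\alpha(N)$ be the supremum above taken over sets of square-free numbers only.

\begin{theorem}\label{sqfree}
For every $\alpha$, $0<\alpha<1/2$, we have $\Gamma^*_\alpha(N)\asymp N^{1-2\alpha}$.
\end{theorem}

The work closest to ours is that of Green and Walker \cite{GW}, who built on ideas of Koukoulopoulos and Maynard \cite{KM} to count pairs of integers with a large GCD; see also \cite{HVW}. The plan for our upper bound is theirs: pass to an extremal configuration, show that the exponent of each large prime is concentrated at one value, and discard the pairs in which both members deviate from that value. Our example for the lower bound is a variant of one that they give for another purpose in \cite[Section~5]{GW}. Theorem~\ref{sqfree} can also be deduced by dyadic summation from the square-free theorem in that section, so we claim only a shorter proof of it.

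What we add is the observation that positive definiteness makes this plan very easy to carry out for GCD sums. We can work with a single set and, for each prime, simply cut it in two. The induction on the number of primes and the concentration lemma for measures on $\mathbb{Z}^2$ used in \cite{GW} are then replaced by the one-variable inequality \eqref{onevar} below.

The upper bound in Theorem~\ref{main} is proved in Section~\ref{upper} and the lower bound in Section~\ref{lower}; Section~\ref{sq} contains the proof of Theorem~\ref{sqfree}. Throughout, $0<\alpha<1/2$ is fixed, and implied constants depend at most on $\alpha$.

\section{Proof of the upper bound in Theorem~\ref{main}}\label{upper}

It is convenient to allow positive rational numbers in place of integers. Let $v_p(r)$ be the exponent of the prime $p$ in $r$. If $r=a/b$ in lowest terms, we define its height to be
\[
h(r):=ab=\prod_p p^{|v_p(r)|}.
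\]
For finite sets $\cA$ and $\cB$ of positive rationals, we put
\[
S(\cA,\cB):=\sum_{r\in\cA,\ s\in\cB}h(r/s)^{-\alpha}
\qquad\text{and}\qquad S(\cA):=S(\cA,\cA).
\]
Since $h(m/n)=mn/(m,n)^2$, the GCD sum of a set $\cM$ of integers is $S(\cM)$. These sums are invariant under dilation: $S(t\cA,t\cB)=S(\cA,\cB)$ for every positive rational $t$.

We need two classical facts, whose proofs we include for completeness. List all the positive rationals as $r_1,r_2,\dots$ in order of nondecreasing height.

\begin{lemma}\label{count}
We have $h(r_j)\asymp j/\log(2j)$ for $j\ge1$.
\end{lemma}

\begin{proof}
Let $R(X)$ be the number of positive rationals of height at most $X$, and set $L:=\sum_{a\le X}1/a$. The number of pairs of positive integers $a,b$ with $ab\le X$ is $\sum_{a\le X}\lfloor X/a\rfloor$, which lies between $XL-X$ and $XL$. At most $XL/d^2$ of these pairs have $d$ as a common divisor, and $\sum_{d\ge2}d^{-2}<2/3$. Hence $XL/3-X\le R(X)\le XL$. Since $L\sim\log X$, it follows that $j/(2\log j)<h(r_j)\le 4j/\log j$ for all large $j$.
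\end{proof}

The second fact is the positive definiteness of GCD matrices; the factorization behind it goes back to Smith \cite{Sm}.

\begin{lemma}\label{cs}
We have $S(\cA,\cB)^2\le S(\cA)S(\cB)$.
\end{lemma}

\begin{proof}
After a dilation, we may assume that $\cA$ and $\cB$ consist of integers. The positive function $J(d):=d^{2\alpha}\prod_{p|d}(1-p^{-2\alpha})$ satisfies $\sum_{d|n}J(d)=n^{2\alpha}$, so that
\[
S(\cA,\cB)=\sum_{d\ge1}J(d)\Big(\sum_{m\in\cA,\ d|m}m^{-\alpha}\Big)\Big(\sum_{n\in\cB,\ d|n}n^{-\alpha}\Big).
\]
Now apply the Cauchy--Schwarz inequality.
\end{proof}

We turn to the upper bound. Let $\cM$ be a set of $N\ge2$ positive integers.

\medskip\noindent\emph{Step 1: An extremal subset.}
Choose a nonempty subset $\cK$ of $\cM$ that maximizes $S(\cK)/|\cK|^{2-2\alpha}$. Since $\cM$ is itself a candidate, it suffices to show that
\begin{equation}\label{goal}
S(\cK)\ll|\cK|^{2-2\alpha}(\log N)^{2\alpha}.
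\end{equation}
By maximality,
\begin{equation}\label{subset}
S(\cB)\le\big(|\cB|/|\cK|\big)^{2-2\alpha}S(\cK)\qquad\text{for every }\cB\subset\cK.
\end{equation}
For each prime $p$, let $k_p$ be a median of the numbers $v_p(r)$, $r\in\cK$, counted with multiplicity; we choose $k_p$ to be one of these numbers. We divide every element of $\cK$ by the integer $\prod_p p^{k_p}$ and keep the name $\cK$ for the resulting set of rationals. This affects neither \eqref{goal} nor \eqref{subset}, and now each of the sets
\[
\cB_p^{+}:=\{r\in\cK: v_p(r)>0\},\qquad \cB_p^{-}:=\{r\in\cK: v_p(r)<0\}
\]
contains at most half of the elements of $\cK$.

\medskip\noindent\emph{Step 2: The sets $\cB_p^{\pm}$ are small.}
Fix a prime $p$ and a sign, and write
\[
\cB:=\cB_p^{\pm},\qquad \cA:=\cK\setminus\cB,\qquad x:=|\cB|/|\cK|\le 1/2.
\]
If $r\in\cA$ and $s\in\cB$, then $\pm v_p(s/r)\ge1$, so replacing $s$ by $p^{\mp1}s$ divides $h(r/s)$ by $p$. Lemma~\ref{cs}, dilation invariance, and \eqref{subset} therefore give
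\[
S(\cA,\cB)=p^{-\alpha}S(\cA,p^{\mp1}\cB)\le p^{-\alpha}\sqrt{S(\cA)S(\cB)}\le p^{-\alpha}x^{1-\alpha}S(\cK).
\]
We insert this bound and \eqref{subset} into the identity $S(\cK)=S(\cA)+S(\cB)+2S(\cA,\cB)$ and divide by $S(\cK)$. The result is
\begin{equation}\label{onevar}
1\le(1-x)^{2-2\alpha}+x^{2-2\alpha}+2p^{-\alpha}x^{1-\alpha}.
\end{equation}
Since $\alpha<1/2$ and $x\le1/2$, the first two terms on the right are at most $1-x$ and $2^{2\alpha-1}x$, respectively. Thus $(1-2^{2\alpha-1})x\le 2p^{-\alpha}x^{1-\alpha}$, which means that $x\ll1/p$. Using \eqref{subset} once more, we get $S(\cB_p^{\pm})\ll p^{2\alpha-2}S(\cK)$. As $\sum_p p^{2\alpha-2}$ converges, there is a number $P$, depending only on $\alpha$, such that
\begin{equation}\label{half}
\sum_{p>P}\big(S(\cB_p^+)+S(\cB_p^-)\big)\le\frac12S(\cK).
\end{equation}

\medskip\noindent\emph{Step 3: Separating the variables.}
By \eqref{half}, at least half of $S(\cK)$ comes from pairs $r,s$ such that $v_p(r)v_p(s)\le0$ for every $p>P$. These pairs satisfy
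\begin{equation}\label{good}
|v_p(r/s)|=|v_p(r)|+|v_p(s)|\qquad\text{for every }p>P.
\end{equation}
Let $G$ be the multiplicative group generated by the primes $p\le P$, and $G'$ the group generated by the other primes. We may write $r=ur'$ and $s=ws'$ in a unique way with $u,w\in G$ and $r',s'\in G'$, and then \eqref{good} says that $h(r/s)=h(u/w)h(r')h(s')$. For $u\in G$, set
\[
\cK_u:=\{r'\in G': ur'\in\cK\}\qquad\text{and}\qquad F(u):=\sum_{r'\in\cK_u}h(r')^{-\alpha}.
\]
Using that $2F(u)F(w)\le F(u)^2+F(w)^2$, we obtain
\begin{equation}\label{key}
\frac12S(\cK)\le\sum_{u,w\in G}\frac{F(u)F(w)}{h(u/w)^{\alpha}}
\le\Big(\sum_{w\in G}h(w)^{-\alpha}\Big)\sum_{u\in G}F(u)^2\ll\sum_{u\in G}F(u)^2,
\end{equation}
because the sum in parentheses equals $\prod_{p\le P}(1+p^{-\alpha})/(1-p^{-\alpha})$, which depends only on $\alpha$. Finally, Lemma~\ref{count} shows that
\[
F(u)\le\sum_{j\le|\cK_u|}h(r_j)^{-\alpha}\ll|\cK_u|^{1-\alpha}(\log N)^{\alpha}.
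\]
Since $\sum_u|\cK_u|=|\cK|$, we have $\sum_u|\cK_u|^{2-2\alpha}\le|\cK|^{2-2\alpha}$, and so \eqref{goal} follows from \eqref{key}. \qed

\section{Proof of the lower bound in Theorem~\ref{main}}\label{lower}

Multiply $r_1,\dots,r_N$ by a common denominator to get a set $\cM$ of $N$ positive integers. For $i,j\le N$, we have $h(r_i/r_j)\le h(r_i)h(r_j)\le h(r_N)^2$. Hence, by Lemma~\ref{count},
\[
S(\cM)=\sum_{i,j\le N}h(r_i/r_j)^{-\alpha}\ge N^2h(r_N)^{-2\alpha}\gg N^{2-2\alpha}(\log N)^{2\alpha}.
\]
This completes the proof of Theorem~\ref{main}. \qed

\section{Proof of Theorem~\ref{sqfree}}\label{sq}

Suppose that the set $\cM$ in Section~\ref{upper} consists of square-free numbers. Then each $k_p$ is $0$ or $1$. After the division in Step~1, the function $v_p$ is nonnegative on all of $\cK$ in the first case and nonpositive on all of $\cK$ in the second. An element of $\cK_u$ is therefore determined by its height, and so
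\[
F(u)\le\sum_{j\le|\cK_u|}j^{-\alpha}\ll|\cK_u|^{1-\alpha}.
\]
Now \eqref{key} gives $S(\cK)\ll|\cK|^{2-2\alpha}$, whence $S(\cM)\ll N^{2-2\alpha}$ by the choice of $\cK$.

In the other direction, let $\cM$ consist of the first $N$ square-free numbers. None of them exceeds $3N$, because $\sum_{d\ge2}d^{-2}<2/3$. Thus $S(\cM)\ge N^2(3N)^{-2\alpha}$. \qed

\begin{thebibliography}{99}

\bibitem{ABS} C. Aistleitner, I. Berkes, and K. Seip, \emph{GCD sums from Poisson integrals and systems of dilated functions}, J. Eur. Math. Soc. \textbf{17} (2015), 1517--1546.

\bibitem{BHS} A. Bondarenko, T. Hilberdink, and K. Seip, \emph{G\'al-type GCD sums beyond the critical line}, J. Number Theory \textbf{166} (2016), 93--104; arXiv:1512.03758.

\bibitem{BS1} A. Bondarenko and K. Seip, \emph{GCD sums and complete sets of square-free numbers}, Bull. London Math. Soc. \textbf{47} (2015), 29--41.

\bibitem{BS2} A. Bondarenko and K. Seip, \emph{Large greatest common divisor sums and extreme values of the Riemann zeta function}, Duke Math. J. \textbf{166} (2017), 1685--1701.

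\bibitem{BT} R. de la Bret\`eche and G. Tenenbaum, \emph{Sommes de G\'al et applications}, Proc. London Math. Soc. \textbf{119} (2019), 104--134.

\bibitem{G} I. S. G\'al, \emph{A theorem concerning Diophantine approximations}, Nieuw Arch. Wiskunde \textbf{23} (1949), 13--38.

\bibitem{GW} B. Green and A. Walker, \emph{Extremal problems for GCDs}, Combin. Probab. Comput. \textbf{30} (2021), 922--929; arXiv:2012.02078.

\bibitem{HVW} M. Hauke-Treuer, S. Vazquez, and A. Walker, \emph{Proving the Duffin--Schaeffer conjecture without GCD graphs}, arXiv:2404.15123.

\bibitem{KM} D. Koukoulopoulos and J. Maynard, \emph{On the Duffin--Schaeffer conjecture}, Ann. of Math. (2) \textbf{192} (2020), 251--307.

\bibitem{LR} M. Lewko and M. Radziwi{\l\l}, \emph{Refinements of G\'al's theorem and applications}, Adv. Math. \textbf{305} (2017), 280--297.

\bibitem{Sm} H. J. S. Smith, \emph{On the value of a certain arithmetical determinant}, Proc. London Math. Soc. \textbf{7} (1875/76), 208--212.

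\end{thebibliography}

\end{document}
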